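\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[The Dimension of Minimizing Space-Times]{Sharp Asymptotics of the Causal Action and \\ the Dimension of Minimizing Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{{\mathscr{F}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\Sact}{{\mathcal{S}}}
\newcommand{\T}{{\mathcal{T}}}
\DeclareMathOperator{\tr}{tr}
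\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
The causal action principle is analyzed as the boundedness constraint is relaxed or the number of space-time points grows. For spin dimension $n\geq2$ and $2n$ particles, the minimal action is determined up to a constant factor, and limits of minimizers are shown to have Hausdorff dimension at least~$2n$. In spin dimension two, the four-dimensional Dirac sphere has the optimal order for four particles, whereas for six or more particles the minimizers have dimension larger than four. For spin dimension one and two particles, the infimum of the action is exactly~$1/8$. This disproves the Dirac sphere conjecture of Finster, Jonsson and Kilbertus in that case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A causal fermion system describes space-time by a measure~$\rho$ on a set of linear operators, and the physical equations express that this measure minimizes the causal action (see~\cite{cfs}). Much is known about the structures carried by a given minimizer. In particular, Finster and Kleiner~\cite{osi} found a hierarchy of conserved surface layer integrals, which enters the construction of a Fock space dynamics~\cite{fockbosonic} and of a total mass~\cite{pmt}. The physical interpretation of these results, like the derivation of the Einstein equations in~\cite{einstein}, rests on the picture that space-time $M=\supp\rho$ looks like a four-dimensional manifold on which the Lagrangian has short range. This paper asks whether such a picture follows from minimality.

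Given the {\em spin dimension}~$n$ and the {\em number of particles}~$f$, let~$\F$ be the set of selfadjoint operators of trace one on~$\C^f$ with at most~$n$ positive and at most~$n$ negative eigenvalues. For $x,y\in\F$ let $\lambda_1,\ldots,\lambda_{2n}$ be the non-zero eigenvalues of~$xy$, counted with algebraic multiplicities and padded with zeros. One sets
\[ \L(x,y)=\frac1{4n}\sum_{i,j=1}^{2n}\big(|\lambda_i|-|\lambda_j|\big)^2 ,\qquad |xy|=\sum_{i=1}^{2n}|\lambda_i| , \]
and, for a Borel probability measure~$\rho$ on~$\F$,
\[ \Sact(\rho)=\iint\L(x,y)\,d\rho(x)\,d\rho(y),\qquad \T(\rho)=\iint|xy|^2\,d\rho(x)\,d\rho(y) . \]
The {\em causal action principle} is to minimize~$\Sact$ under the {\em boundedness constraint} $\T\leq C$. We denote the infimum by~$\Sact_{\min}(C)$. Minimizers exist by~\cite[Chapter~2]{continuum}. We write~$\Sact_m$ for the infimum of~$\Sact$ over measures supported at no more than~$m$ points, with no constraint on~$\T$.

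The main evidence that this principle generates smooth space-times comes from the {\em Dirac spheres}
\beq \label{dirac}
\Big\{\frac1{2n}\big(1+\tau\,\vec x\cdot\vec\gamma\big)\;\Big|\;\vec x\in S^d\Big\}\subset\F \qquad (f=2n),
\eeq
where $\gamma_1,\ldots,\gamma_{d+1}$ are anti-commuting selfadjoint involutions. Finster~\cite[Section~2.2]{continuum} observed that their light cones shrink as $\tau\to\infty$. Finster, Jonsson and Kilbertus~\cite{numerics} placed~$m$ pairwise spacelike points on these spheres. The resulting action tends to $\sqrt3/(4\pi)\approx0.138$ for $n=1$, $d=2$, and is of order~$m^{-1/2}$ for $n=2$, $d=4$. On numerical grounds they conjectured that, in both cases, the minimizers for large~$m$ are asymptotically such discrete Dirac spheres. We know of no earlier result which identifies the asymptotics of the infimum over all measures. The results in~\cite{support,singular,bgmpv} concern the problem in which the eigenvalues of~$x$ are prescribed.

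Our first theorem gives the optimal order in every spin dimension $n\geq2$. We write $\hat x=x/\|x\|$, where $\|.\|$ is the operator norm.

\begin{Thm}{\bf(sharp asymptotics)} \label{thm1}
Let $n\geq2$ and $f=2n$. There is a constant $c=c(n)$ such that for all large~$C$ and~$m$,
\[ \frac1c\leq C^{\frac{n-1}2}\,\Sact_{\min}(C)\leq c \qquad\text{and}\qquad \frac1c\leq m^{\frac{n-1}n}\,\Sact_m\leq c . \]
Moreover, let~$\rho_j$ be minimizers for $C_j\to\infty$, and let~$\mu$ be a weak limit of their push-forwards under $x\mapsto\hat x$. Then~$\mu$ is supported on the selfadjoint involutions of trace zero, and it vanishes on every Borel set of zero $2n$-dimensional Hausdorff measure.
\end{Thm}

For $n=2$, $f=4$, the limiting space-time is thus at least four-dimensional, and the four-dimensional Dirac sphere is optimal up to a constant factor. This changes as soon as there are more particles. We say that a Borel set $\Sigma\subset\F$ is {\em $(A,d)$-bounded above the scale~$r_0$} if, for every $r\in[r_0,1]$, the set $\{\hat x\,|\,x\in\Sigma\}$ can be covered by at most~$Ar^{-d}$ sets of diameter at most~$r$. For example, every subset of~\eqref{dirac} is $(A,d)$-bounded at all scales, with~$A$ independent of~$\tau$. For an integer $k\geq1$ we set
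\beq \label{beta}
\beta=\begin{cases}2n+\frac12\log_2k & \text{if } n\leq2\\[.2em] \max\big\{2n,\;2+\frac12\log_2k\big\} & \text{if } n\geq3 .\end{cases}
\eeq

\begin{Thm}{\bf(dimension of minimizers)} \label{thm2}
Given $n,k\geq1$ and $d>2$, there are constants $c$ and~$\tau_0$ such that the following holds whenever $f\geq n(k+1)$ and $\tau:=(f^2C)^{1/4}\geq\tau_0$. First,
\beq \label{upper}
\Sact_{\min}(C)\leq c\,f^{-2}\,\tau^{2-\beta} .
\eeq
Second, if a minimizer gives measure at least~$\frac12$ to a set which is $(A,d)$-bounded above the scale $(256\,n^3\tau)^{-1}$, then
\[ A\geq c^{-1}f^2\,\tau^{\beta-d} . \]
\end{Thm}

In the physical case $n=2$ we have $\beta\geq4.5$ for all $f\geq6$. Hence, as $C\to\infty$, no family of four-dimensional space-times of bounded size consists of minimizers, and neither does any family of discretizations of such space-times. The same is true in any given dimension~$d$ once~$f$ is large enough.

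In the remaining case of the conjecture we find the exact value.

\begin{Thm}{\bf(two particles)} \label{thm3}
Let $n=1$ and $f=2$. Then $\Sact(\rho)>\frac18$ for every~$\rho$, and $\Sact_m\to\frac18$ as $m\to\infty$. Moreover, for every $R\geq1$ there is $\delta>0$ such that $\Sact(\rho)\geq\frac18+\delta$ whenever $\rho\big(\{a\leq\|x\|\leq Ra\}\big)\geq1-\delta$ for some $a>0$.
\end{Thm}

Since $\frac18<\frac{\sqrt3}{4\pi}$, the conjecture is false for $n=1$. By the last statement, minimizers for large~$m$ do not even concentrate on a shell with bounded ratio of radii. For $n=2$, $f=4$ we confirm the conjectured order and the lower bound on the dimension, but we do not decide whether the minimizers approach a Dirac sphere.

The lower bounds use positive semi-definite minorants of the Lagrangian. This is the linear programming method, which was applied to the problem with prescribed eigenvalues in~\cite{support,bgmpv}. Our minorant is built from tubes around eigenspaces, and it relies on a resolvent estimate of Davies and Simon~\cite{davies}. The upper bounds use two ideas from other fields. One is the use of division algebras to obtain matrix lattices with non-vanishing determinant, known from coding theory~\cite{golden,elia}. The other is a digit construction in the spirit of Ruzsa~\cite{ruzsa}. Related constructions for point-line pairs are given in~\cite{logunov,pohoata}.

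After the preliminaries in Section~\ref{secprelim}, we prove the lower bounds in Section~\ref{seclower}. Section~\ref{secupper} contains the constructions, the proofs of Theorems~\ref{thm1} and~\ref{thm2}, and some consequences. Theorem~\ref{thm3} is proved in Section~\ref{secexample}, using an area estimate from Appendix~\ref{appcaps}. Section~\ref{secoutlook} discusses the physical meaning and open problems.

\section{Preliminaries} \label{secprelim}
The trace constraint is often imposed in the integrated form $\int\tr x\,d\rho=1$. This makes no difference. Given such a measure, discard the points with $\tr x\leq0$, and replace each remaining point by $x/\tr x$ with the weight $(\tr x)^2$. By homogeneity, neither~$\Sact$ nor~$\T$ increases. The new total volume is at least one, with equality only if $\tr x=1$ almost everywhere. After normalizing, one sees that both formulations have the same infimum and the same minimizers.

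Two points are {\em spacelike} separated if all~$|\lambda_i|$ coincide, so that $\L(x,y)=0$. We write $a\lesssim b$ for $a\leq cb$, and we say in each section on which parameters~$c$ may depend.

\begin{Lemma} \label{lemmamoment}
Every~$\rho$ satisfies $\int\|x\|^2d\rho\leq\int\tr(x^2)\,d\rho\leq f\,\T(\rho)^{1/2}$.
\end{Lemma}
\begin{proof}
By monotone convergence it suffices to consider finite measures of bounded support. Let $Q=\int x\otimes x\,d\rho$, and let~$J$ be the flip on $\C^f\otimes\C^f$. Since $|xy|\geq|\tr(xy)|$, we have $\T\geq\tr(Q^2)$. Moreover, $\int\tr(x^2)\,d\rho=\tr(QJ)$ and $\tr(J^2)=f^2$. Now apply the Schwarz inequality.
\end{proof}

We shall use the following consequence of~\cite[Theorem~1]{davies}. If~$W$ is an operator on an $N$-dimensional Hilbert space with $\|W\|\leq1$ and spectral radius at most $1-\gamma<1$, then
\beq \label{DS}
\big\|(1-W)^{-1}\big\|\leq\frac{2N}\gamma .
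\eeq

\section{Lower Bounds for the Causal Action} \label{seclower}
In this section $f\geq2n$. Constants depend only on~$n$ and~$f$, unless stated otherwise.

\subsection{Tubes Around Eigenspaces}
For $x\in\F$ choose $x'\in\{\hat x,-\hat x\}$ such that~$x'$ has the eigenvalue one. Choose an orthogonal decomposition into $x'$-invariant subspaces
\[ \C^f=\C e\oplus H^+\oplus H^-\oplus H^0 \]
of dimensions $1$, $n-1$, $n$ and $f-2n$, such that $|e|=1$, $x'e=e$, and such that $x'\geq0$ on~$H^+$, $x'\leq0$ on~$H^-$ and $x'=0$ on~$H^0$. These choices can be made Borel measurable in~$x$. We define the {\em spread}~$s_x$ by the condition that $1-s_x$ is the $2n$-th largest singular value of~$\hat x$. The spectrum of~$x'$ then lies in $[1-s_x,1]$ on $\C e\oplus H^+$ and in $[-1,-1+s_x]$ on~$H^-$. Hence $|\tr x'|\leq ns_x$, and the trace condition gives
\beq \label{spread}
\frac1{n\|x\|}\leq s_x\leq1 .
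\eeq
With $\varepsilon=1/(200\,nf)$, the {\em tube}~$U_x$ is the set of all vectors $u=\lambda e+u^++u^-+u^0$ with
\[ 1\leq|\lambda|\leq2,\qquad|u^+|\leq\varepsilon,\qquad|u^-|\leq\varepsilon s_x,\qquad|u^0|^2\leq\varepsilon s_x . \]
Its Lebesgue measure is $|U_x|=c\,s_x^f$ with $c=c(n,f)>0$. Every $u\in U_x$ satisfies $1\leq|u|\leq3$ and
\beq \label{approx}
(1-x')u=w+u^0\qquad\text{with}\quad|w|\leq3\varepsilon s_x,\quad x'u^0=0 .
\eeq

\begin{Lemma} \label{lemmatube}
Let $x,y\in\F$ and $s=\max(s_x,s_y)$. Assume that
\[ \text{\rm(a)}\quad\|\hat x-\hat y\|\leq\frac s{64n^2}\qquad\text{or}\qquad\text{\rm(b)}\quad U_x\cap U_y\neq\varnothing . \]
Then
\beq \label{Llower}
\L(x,y)\geq\frac{\|x\|^2\|y\|^2\,s_xs_y}{32n^3}\geq\frac{\|x\|\,\|y\|}{32n^5} .
\eeq
\end{Lemma}
\begin{proof}
The product of the~$2n$ non-trivial eigenvalues of~$\hat x\hat y$ is an eigenvalue of the exterior power $\Lambda^{2n}\hat x\,\Lambda^{2n}\hat y$. Its modulus is therefore at most $(1-s_x)(1-s_y)\leq1-s$. So one of these eigenvalues has modulus at most $1-\frac s{2n}$. If the spectral radius of~$\hat x\hat y$ exceeds $1-\frac s{4n}$, it follows that $\L(\hat x,\hat y)\geq\frac1{2n}(\frac s{4n})^2$. By homogeneity and~\eqref{spread}, this gives~\eqref{Llower}. We therefore assume that the spectral radius is at most $1-\frac s{4n}$ and derive a contradiction.

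(a) The sum of the images of~$x$ and~$y$ is invariant under both operators and has dimension at most~$4n$. On this subspace, \eqref{DS} gives $\|(1-\hat x\hat y)^{-1}\|\leq32n^2/s$. The subspace contains the unit vector~$e$ of~$x$, which satisfies $\hat x^2e=e$. Hence
\[ |(1-\hat x\hat y)e|=|\hat x(\hat x-\hat y)e|\leq\frac s{64n^2} , \]
a contradiction.

(b) Set $W=x'y'$ and $R=(1-W)^{-1}$. By~\eqref{DS}, the number $t:=\varepsilon s\|R\|$ is at most $8nf\varepsilon=\frac1{25}$. Let $u\in U_x\cap U_y$ and $g=R^*u$. We use the identities
\begin{gather*}
1-W=(1-x')+x'(1-y'),\qquad 1-WW^*=(1-x'^2)+x'(1-y'^2)x',\\
R\,(1-WW^*)\,R^*=R+R^*-1 .
\end{gather*}
The first one and~\eqref{approx}, applied to both~$x$ and~$y$, give
\[ |u|^2=\la g,(1-W)u\ra=\la g,w_x+x'w_y\ra+\la g,u^0_x\ra+\la x'g,u^0_y\ra . \]
The first term is bounded by $6t\,|u|$. Since $u_x^0=(1-x'^2)^{1/2}u_x^0$, and similarly for~$y$, the Schwarz inequality and the other two identities bound the sum of the last two terms by
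\[ \la g,(1-WW^*)g\ra^{1/2}\,(2\varepsilon s)^{1/2}\leq\big(2\|R\|\,|u|^2\big)^{1/2}(2\varepsilon s)^{1/2}=2\sqrt t\,|u| . \]
Thus $1\leq|u|\leq6t+2\sqrt t\leq\frac{16}{25}$, a contradiction.
\end{proof}

\subsection{A Bound for All Measures}
We define functions on~$\C^f$ by
\[ \varphi_x=\|x\|^2s_x\,|U_x|^{-1/2}\,\chi_{U_x},\qquad\Phi=\int\varphi_x\,d\rho(x) . \]
Lemma~\ref{lemmatube}~(b) and the Schwarz inequality show that $\int\varphi_x\varphi_y\,du\leq32n^3\L(x,y)$ for all $x,y\in\F$. Consequently,
\beq \label{L2}
\|\Phi\|_{L^2}^2\leq32n^3\,\Sact(\rho) .
\eeq
On the other hand, by~\eqref{spread},
\beq \label{L1}
\int\varphi_x\,du=c\,\|x\|^2s_x^{1+f/2}\gtrsim\max\big\{\|x\|^{1-f/2},\;s_x^{f/2-1}\big\} .
\eeq

\begin{Prp} \label{prplower}
Every~$\rho$ has $\Sact(\rho)>0$. Moreover,
\[ \Sact_{\min}(C)\gtrsim C^{-\frac{f-2}4}\qquad\text{and}\qquad\Sact_m\gtrsim m^{-\frac{f-2}f} . \]
\end{Prp}
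\begin{proof}
The function~$\Phi$ is supported in the ball of radius three. Hence~\eqref{L2} and~\eqref{L1} give
\[ \Sact(\rho)^{1/2}\gtrsim\int\|x\|^{1-f/2}\,d\rho>0 . \]
By Jensen's inequality, $\Sact^{1/2}\gtrsim(\int\|x\|\,d\rho)^{1-f/2}$. If $\T\leq C$, then $\int\|x\|\,d\rho\lesssim C^{1/4}$ by Lemma~\ref{lemmamoment}, which proves the first estimate. If $\rho=\sum_{i=1}^mc_i\delta_{x_i}$, then~\eqref{Llower} for $x=y$ gives
\[ \int\|x\|\,d\rho\leq\Big(m\sum_ic_i^2\|x_i\|^2\Big)^{1/2}\lesssim(m\,\Sact)^{1/2} . \]
Thus $\Sact^{1/2}\gtrsim(m\Sact)^{-(f-2)/4}$, which is the second estimate.
\end{proof}

\subsection{A Bound in Terms of the Dimension}
\begin{Prp} \label{prpdim}
Let $d>2$, $\T(\rho)\leq C$ and $\tau=(f^2C)^{1/4}$. Assume that~$\Sigma$ is $(A,d)$-bounded above the scale $(256\,n^3\tau)^{-1}$ and that $\rho(\Sigma)\geq\frac12$. Then $\Sact(\rho)\gtrsim A^{-1}\tau^{2-d}$, with a constant depending only on~$n$ and~$d$.
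\end{Prp}
\begin{proof}
By Lemma~\ref{lemmamoment}, the set $\{\|x\|>2\tau\}$ has measure at most~$\frac14$. Also, $\|x\|\geq1/n$ on~$\F$. For $\sigma=2^j/n\leq2\tau$ with $j\geq0$, let~$\Sigma_\sigma$ be the set of $x\in\Sigma$ with $\sigma\leq\|x\|<2\sigma$. These sets have total measure at least~$\frac14$.

Apply the covering hypothesis with $r=(128\,n^3\sigma)^{-1}$. It splits~$\Sigma_\sigma$ into $\lesssim A\sigma^d$ Borel sets. By~\eqref{spread}, any two points in the same set satisfy condition~(a) of Lemma~\ref{lemmatube}, so that $\L(x,y)\gtrsim\sigma^2$. The Schwarz inequality gives $\Sact\gtrsim\sigma^2\rho(\Sigma_\sigma)^2/(A\sigma^d)$. Summing a geometric series, we obtain
\[ \frac14\leq\sum_\sigma\rho(\Sigma_\sigma)\lesssim(A\,\Sact)^{1/2}\sum_\sigma\sigma^{\frac{d-2}2}\lesssim\big(A\,\Sact\,\tau^{d-2}\big)^{1/2} . \qedhere \]
\end{proof}

\section{Large Sets of Spacelike Separated Points} \label{secupper}
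In this section, constants depend only on~$n$ and~$k$. Our goal is the following result.

\begin{Prp} \label{prpsets}
Let $f=n(k+1)$, and let~$\beta$ be as in~\eqref{beta}. For all large~$\tau$ there is a set of $\gtrsim\tau^\beta$ pairwise spacelike separated points $x\in\F$ with $\|x\|\lesssim\tau$ and $\L(x,x)\lesssim\tau^2$.
\end{Prp}

Section~\ref{secdivision} gives the exponent~$2n$ for all~$n$, on the subspace $\C^{2n}\subset\C^f$. Section~\ref{secheisenberg} gives the exponent $2n+\frac12\log_2k$ for $n\leq2$. The map $x\mapsto x\otimes\frac1n1_{\C^n}$ carries the sets for spin dimension one to spin dimension~$n$ and preserves spacelike separation. This gives the exponent $2+\frac12\log_2k$ for all~$n$.

\subsection{Construction from Division Algebras} \label{secdivision}
There is a central division algebra~$D$ of degree~$n$ over~$\Q(i)$ (see~\cite[\S32]{reiner}). Let~$\Lambda$ be a $\Z[i]$-order in~$D$. Under an isomorphism $D\otimes_{\Q(i)}\C\simeq\C^{n\times n}$, the order becomes a lattice of full real rank~$2n^2$, and the determinant is the reduced norm. Hence the determinant of a non-zero element of~$\Lambda$ is a non-zero Gaussian integer.

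Set $R=\tau^{1/n}/2$, and consider the matrices $X\in R^{-1}\Lambda$ with $\|X\|\leq1$. There are $\gtrsim R^{2n^2}\gtrsim\tau^{2n}$ of them. For two distinct ones, $|\det(X-Y)|\geq R^{-n}$ and $\|X-Y\|\leq2$. Therefore,
\[ |(X-Y)v|\geq2^{1-n}R^{-n}|v|=\frac2\tau\,|v|\qquad\text{for all }v\in\C^n . \]
If $(v,Xv)\in\C^{2n}$ is a unit vector, then $|v|\geq1/\sqrt2$, and for all~$v'$,
\[ |(X-Y)v|\leq|v-v'|+|Xv-Yv'|\leq\sqrt2\,\big|(v,Xv)-(v',Yv')\big| . \]
So every principal angle~$\theta$ between the graphs of~$X$ and~$Y$ satisfies $\sin\theta\geq1/\tau$.

Let~$A_X$ be the involution which is~$1$ on the graph of~$X$ and~$-1$ on its orthogonal complement. Set $x=(1+\tau A_X)/(2n)\in\F$. Then $\|x\|\leq\tau$ and $\L(x,x)=\tau^2/(2n^3)$. By the normal form for two subspaces~\cite{halmos}, $\C^{2n}$ is an orthogonal sum of~$n$ planes, on each of which~$A_X$ and~$A_Y$ are reflections in two lines forming a principal angle~$\theta$. On such a plane, $(1+\tau A_X)(1+\tau A_Y)$ has determinant $(\tau^2-1)^2$ and trace $2(1+\tau^2\cos2\theta)$. The inequality $\sin\theta\geq1/\tau$ implies that the trace has modulus at most $2(\tau^2-1)$. Hence all~$2n$ eigenvalues have modulus $\tau^2-1$, and the points are spacelike separated.

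\subsection{Construction in the Heisenberg Group} \label{secheisenberg}
For elements $g=(z,t)$ and $g'=(z',t')$ of $\Z[i]^{k-1}\times\Z$ we set
\[ h(g,g')=t'-t+\im\la z,z'\ra\in\Z , \]
where scalar products are linear in the second argument.

\begin{Lemma} \label{lemmadigit}
For every $N\geq0$ there is a set~$\Gamma_N$ of~$(4k)^N$ elements $(z,t)$ with $|z|\lesssim2^N$ and $|t|\lesssim4^N$, such that $h(g,g')\neq0$ for all distinct $g,g'\in\Gamma_N$.
\end{Lemma}
\begin{proof}
Let $z_1,\ldots,z_{2k-1}$ be the vectors
\[ (1+i,\ldots,1+i,\,\omega,\,0,\ldots,0)\qquad\text{with }\omega\in\{1,i\}\text{ at any of the $k-1$ positions}, \]
together with $(1+i,\ldots,1+i)$. As for the Jordan--Wigner matrices, $\im\la z_a,z_b\ra$ is odd if $a\neq b$. Set $t_a=1$ for $a\geq1$, and $(z_0,t_0)=0$. Then~$h$ is odd on any two distinct elements $(z_a,t_a)$, $0\leq a\leq2k-1$. As digits we take the~$4k$ elements $(z_a,t_a)$ and $(z_a,t_a+2)$.

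Let $\Gamma_0=\{0\}$, and let~$\Gamma_{N+1}$ consist of the elements
\[ \gamma*g=\big(z_\gamma+2z,\;t_\gamma+4t-2\im\la z_\gamma,z\ra\big) , \]
where $\gamma=(z_\gamma,t_\gamma)$ is a digit and $g=(z,t)\in\Gamma_N$. If the digits~$\gamma$ and~$\gamma'$ belong to different indices~$a$, then $h(\gamma*g,\gamma'*g')$ is congruent to $h(\gamma,\gamma')$ modulo two, so it is odd. If they belong to the same index, a direct computation gives
\[ h(\gamma*g,\gamma'*g')=t_{\gamma'}-t_\gamma+4\,h(g,g')\qquad\text{with}\quad t_{\gamma'}-t_\gamma\in\{0,\pm2\} . \]
By induction this vanishes only if $\gamma=\gamma'$ and $g=g'$. In particular, $\Gamma_{N+1}$ has $(4k)^{N+1}$ elements. The size bounds follow from the recursion.
\end{proof}

Let $\K=\C$ if $n=1$, and let~$\K$ be the quaternions if $n=2$. We identify~$\C^f$ with the right $\K$-vector space~$\K^{k+1}$, with standard basis $e_0,\ldots,e_k$ and $\K$-valued scalar product $\la u,v\ra=u^*v$. For $p,q\in\K^{k+1}$, the operator $pq^*+qp^*$ is selfadjoint and has the complex trace $2n\re\la p,q\ra$. Being a difference of two positive operators of $\K$-rank at most one, it has at most one positive and one negative eigenvalue, each of complex multiplicity~$n$.

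\begin{Lemma} \label{lemmacrit}
Let $x=pq^*+qp^*$, and let~$y$ be a Hermitian matrix over~$\K$. Set $Y_{11}=\la p,yp\ra$, $Y_{12}=\la p,yq\ra$ and $Y_{22}=\la q,yq\ra$. If $Y_{11}Y_{22}\leq|\im Y_{12}|^2$, then the~$2n$ non-trivial eigenvalues of~$xy$ have the same modulus.
\end{Lemma}
\begin{proof}
These eigenvalues are those of the matrix
\[ B=\begin{pmatrix}\overline{Y_{12}}&Y_{22}\\ Y_{11}&Y_{12}\end{pmatrix}\qquad\text{on }\K^2\simeq\C^{2n} . \]
Since~$Y_{11}$ and~$Y_{22}$ are real, $(B-\re Y_{12})^2=Y_{11}Y_{22}-|\im Y_{12}|^2$. So every eigenvalue is one of two complex conjugate numbers.
\end{proof}

Fix a small $\delta=\delta(k)>0$, and set $\lambda=\delta\,2^{-N}$ and $\varepsilon=\lambda^2/4$. Our points are labeled by
\[ g=(z,t)\in\Gamma_N,\qquad\eta\in\lambda^2\Z\cap[0,\delta],\qquad\zeta\in\lambda^2\Z[i]\text{ with }|\zeta|\leq\delta , \]
where we only allow $\zeta=0$ if $n=1$. The number of labels is $\gtrsim(4k)^N\,4^{(2n-1)N}=4^{\beta N}$. We regard~$z$ as a combination of $e_2,\ldots,e_k$. Let~$R_\eta$ be the real rotation of the $(e_0,e_1)$-plane with $R_\eta e_0=e_0\cos\eta+e_1\sin\eta$. With the quaternion unit~$\mathbf j$, we set
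\begin{gather*}
b_\circ=e_1(1+i\lambda^2t)+\lambda z,\qquad b=b_\circ\,(1+\mathbf j\zeta)=e_1+O(\delta),\\
p=R_\eta e_0,\qquad q=R_\eta\Big(b+\frac\varepsilon2\,e_0\Big),\qquad x=pq^*+qp^* .
\end{gather*}
Then $x/(n\varepsilon)\in\F$. The non-zero eigenvalues~$\nu_\pm$ of this operator satisfy $|\nu_\pm|\lesssim1/\varepsilon$ and $\nu_++\nu_-=1/n$. Its self-interaction is therefore $\frac n2(\nu_+^2-\nu_-^2)^2\lesssim\varepsilon^{-2}$. Choosing~$N$ with $4^N\leq\tau<4^{N+1}$, it remains to check the condition of Lemma~\ref{lemmacrit} for two different labels. We denote the data of the second point~$y$ by primes. After a rotation we may assume that $\eta=0$ and $\eta'=\theta$ with $|\theta|\leq\delta$.

Suppose first that $\theta\neq0$, so that $|\theta|\geq4\varepsilon$. Denoting the $e_1$-component of~$b$ by~$b_1$, we have
\begin{align*}
Y_{11}&=2\cos\theta\,\Big(\frac\varepsilon2\cos\theta-\re b_1'\,\sin\theta\Big)=\varepsilon-2\theta+O(\delta|\theta|),\\
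Y_{22}&=2\re\Big[\Big(\frac\varepsilon2\cos\theta+\overline{b_1}\,\sin\theta\Big)\la q',q\ra\Big]=\varepsilon+2\theta+O(\delta|\theta|) .
\end{align*}
For small~$\delta$ these numbers have opposite signs, and the condition holds.

Now suppose that $\theta=0$. Then
\[ Y_{11}=\varepsilon,\qquad Y_{12}=\la b',b\ra+\frac{\varepsilon^2}2,\qquad Y_{22}=\varepsilon\re\la b,b'\ra+\frac{\varepsilon^3}4 , \]
so that $Y_{11}Y_{22}\leq3\varepsilon^2<\lambda^4/4$. It suffices to show that $|\im\la b,b'\ra|\geq\lambda^2/2$. The complex number $w=\la b_\circ,b_\circ'\ra=1+O(\delta)$ has imaginary part $\lambda^2h(g,g')$. If $\zeta=\zeta'$, then $g\neq g'$, and $|\im\la b,b'\ra|=(1+|\zeta|^2)\,|\im w|\geq\lambda^2$. If $\zeta\neq\zeta'$, we conjugate $\la b,b'\ra=(1-\mathbf j\zeta)\,w\,(1+\mathbf j\zeta')$ by $1-\mathbf j\zeta$. This preserves the modulus of the imaginary part and gives
\[ w\,(1+\mathbf j\zeta')(1-\mathbf j\zeta)=w\,\big(1+\overline{\zeta'}\zeta\big)+w\,\mathbf j\,(\zeta'-\zeta) . \]
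The last term is imaginary, is orthogonal to~$\C$, and has modulus at least~$\lambda^2/2$. This completes the proof of Proposition~\ref{prpsets}. \hfill$\Box$

\subsection{Proofs of the First Two Theorems}
The normalized counting measure on any~$m$ of the points in Proposition~\ref{prpsets} satisfies
\beq \label{count}
\Sact\lesssim\frac{\tau^2}m\qquad\text{and}\qquad\T\lesssim\tau^4 .
\eeq

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $f_0=n(k+1)$ and $l=\lfloor f/f_0\rfloor$. Take the counting measure on a set from Proposition~\ref{prpsets}, and the uniform measure on the unit vectors $\psi\in\C^l$. Push their product forward by $(x,\psi)\mapsto x\otimes\psi\psi^*$, an operator on $\C^{f_0}\otimes\C^l\subset\C^f$. This multiplies both~$\Sact$ and~$\T$ by the mean of $|\la\psi,\psi'\ra|^4$, which is $2/(l(l+1))\lesssim f^{-2}$. Using the proposition with a small fixed multiple of~$\tau$, we obtain from~\eqref{count} a measure with $\T\leq\tau^4/f^2=C$ and $\Sact\lesssim f^{-2}\tau^{2-\beta}$. This proves~\eqref{upper}. Comparing with Proposition~\ref{prpdim} gives the bound on~$A$.
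\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The lower bounds are Proposition~\ref{prplower} for $f=2n$. The upper bounds follow from~\eqref{upper} with $k=1$, and from~\eqref{count} with~$\tau$ a large multiple of~$m^{1/2n}$.

Let $\tau_j=(f^2C_j)^{1/4}$, and let~$\Phi_j$ be the function~$\Phi$ for the measure~$\rho_j$. By~\eqref{L2} and~\eqref{L1},
\beq \label{Phij}
\|\Phi_j\|_{L^2}\lesssim\tau_j^{1-n}\qquad\text{and hence}\qquad\int s_x^{n-1}\,d\rho_j\lesssim\tau_j^{1-n}\to0 .
\eeq
Since $f=2n$, the operator~$\hat x$ has distance at most~$s_x$ from the set~$G$ of selfadjoint involutions of trace zero. Thus $\supp\mu\subset G$.

By inner regularity, it remains to show that $\mu(Z)=0$ for a compact set $Z\subset G$ of zero $2n$-dimensional Hausdorff measure. Given $\eta>0$, cover~$Z$ by finitely many open balls with centers $A_i\in G$ and radii~$r_i$ such that $\sum_ir_i^{2n}<\eta$. Let~$O$ be their union. Given $K>1$, set
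\[ E_j=\big\{x\;\big|\;\hat x\in O,\;s_x\leq\min\nolimits_ir_i,\;\|x\|\leq K\tau_j\big\} . \]
If $x\in E_j$ and $u\in U_x$, then~\eqref{approx} gives $|(1\mp A_i)u|\leq6r_i$ for some~$i$ and one of the signs. So~$u$ lies within distance~$3r_i$ of an eigenspace of~$A_i$, which has real codimension~$2n$. All these tubes therefore lie in one set $V\subset\C^f$ of volume $\lesssim\eta$. By~\eqref{L1} and~\eqref{Phij},
\[ (K\tau_j)^{1-n}\rho_j(E_j)\lesssim\int_V\Phi_j\,du\lesssim\eta^{1/2}\,\tau_j^{1-n} . \]
Lemma~\ref{lemmamoment} gives $\rho_j(\{\|x\|>K\tau_j\})\leq K^{-2}$, and $s_x\to0$ in measure by~\eqref{Phij}. Hence
\[ \mu(Z)\leq\liminf_j\rho_j(\{\hat x\in O\})\lesssim K^{n-1}\eta^{1/2}+K^{-2} . \]
Now let $\eta\to0$ and then $K\to\infty$.
\end{proof}

\subsection{Corollaries and Discussion}
The examples in~\cite[Section~2.2]{continuum} show that the boundedness constraint cannot be omitted in general. We can now say exactly what happens without it.

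\begin{Corollary}{\bf(no boundedness constraint)}
The infimum of~$\Sact$ over all probability measures on~$\F$ is zero if and only if $f\geq2n$ and $(n,f)\neq(1,2)$. For $f\geq2n$ it is never attained.
\end{Corollary}
\begin{proof}
If $f<2n$, one of the~$\lambda_i$ vanishes, so that $\L\geq|xy|^2/(2n)^3$. Moreover, $\T\geq f^{-4}$ by Lemma~\ref{lemmamoment}. The case $(n,f)=(1,2)$ is Theorem~\ref{thm3}. In all other cases we can choose $k\in\{1,2\}$ with $f\geq n(k+1)$ and $\beta>2$. Then the infimum is zero by~\eqref{upper}, and it is not attained by Proposition~\ref{prplower}.
\end{proof}

\begin{Corollary}{\bf(Dirac spheres in higher spin dimension)}
If $n\geq3$, the measure~$\mu$ in Theorem~\ref{thm1} vanishes on every sphere $\{\vec x\cdot\vec\gamma\,|\,\vec x\in S^d\}$ generated by anti-commuting selfadjoint involutions.
\end{Corollary}
\begin{proof}
A complex representation of a Clifford algebra with $d+1$ generators has dimension at least~$2^{d/2}$. Hence $d\leq2\log_2(2n)<2n$.
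\end{proof}

For $f=2n$ and $n\geq2$, the only Dirac sphere which can carry a limit of minimizers is thus the four-dimensional one in spin dimension two. On the other hand, the sets of Section~\ref{secdivision} have the optimal order, and their limit fills an open subset of the $2n^2$-dimensional manifold~$G$. So the order of the action alone cannot give the matching upper bound~$2n$ on the dimension.

\section{Example: Two Particles in Spin Dimension One} \label{secexample}
We now prove Theorem~\ref{thm3}. With the Pauli matrices~$\vec\sigma$, every $x\in\F$ has the form
\[ x=\frac12\Big(1+\frac1r\,\vec x\cdot\vec\sigma\Big)\qquad\text{with }\vec x\in S^2,\;r\in(0,1] . \]
Let~$y$ have the parameters~$\vec y$ and~$r'$, and let~$\vartheta$ be the angle between~$\vec x$ and~$\vec y$. Computing the trace and determinant of~$xy$, as in~\cite[Section~3.1]{numerics}, gives
\beq \label{P}
\L(x,y)=\frac{P_+}{8r^2r'^2}\qquad\text{with}\qquad P=(rr'+\cos\vartheta)^2-(1-r^2)(1-r'^2) ,
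\eeq
where $P_+=\max(P,0)$. In particular, $\L(x,x)=1/(2r^2)$. Writing $r=\sin\alpha$ and $r'=\sin\alpha'$, we have $P=(\cos\vartheta-\cos(\alpha+\alpha'))(\cos\vartheta+\cos(\alpha-\alpha'))$. So the points are spacelike separated if and only if
\beq \label{caps}
\alpha+\alpha'\leq\vartheta\leq\pi-|\alpha-\alpha'| .
\eeq
We denote the normalized area on~$S^2$ by~$|.|$.

\subsection{The Upper Bound}
Let $\varepsilon>0$. By Vitali's covering theorem, there are finitely many disjoint closed caps in an open hemisphere, with angular radii $\alpha_i\leq\varepsilon$, whose total area is at least $(1-\varepsilon)/2$. We add their antipodal images. To each cap we associate the point~$x_i$ whose direction is the center of the cap and whose parameter is $r_i=\sin\alpha_i$.

Any two of these points satisfy~\eqref{caps}. The left inequality holds because the caps are disjoint. The right one holds because the antipodal image of one cap is either equal to the other cap or disjoint from it. With weights proportional to~$r_i^2$, we obtain $\Sact=1/(2\sum_ir_i^2)$. A cap has area $\sin^2(\alpha_i/2)$, and therefore
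\[ \sum_ir_i^2=4\sum_i\sin^2\frac{\alpha_i}2\,\cos^2\frac{\alpha_i}2\geq4\,(1-\varepsilon)\cos^2\frac\varepsilon2 . \]
It follows that $\lim_m\Sact_m\leq\frac18$.

\subsection{The Lower Bound}
Let $B_x=\{u\in S^2\,|\,|u-\vec x|\leq r\}$, where the distance is taken in~$\R^3$. This cap has area~$r^2/4$. The following estimate is proved in Appendix~\ref{appcaps}.

\begin{Lemma} \label{lemmacaps}
We have $16\,|B_x\cap B_y|\leq P_+$. The inequality is strict if $x\neq y$ and $P>0$.
\end{Lemma}

With $\psi_x=\chi_{B_x}/|B_x|$, the lemma says that $\L(x,y)\geq\frac18\int\psi_x\psi_y$. The function $\Psi=\int\psi_x\,d\rho$ has mean one. Hence
\[ \Sact(\rho)\geq\frac18\int_{S^2}\Psi^2\geq\frac18 . \]
Suppose that equality holds. Then $\Psi=1$ almost everywhere. By continuity and the strictness in the lemma, any two distinct points of $\supp\rho$ are spacelike separated. By~\eqref{caps}, the open caps of angular radii $\arcsin r$ around them are disjoint. But~$B_x$ has the smaller angular radius $2\arcsin(r/2)$. So~$\Psi$ vanishes on an annulus, a contradiction. This proves that $\Sact(\rho)>\frac18$.

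\subsection{The Absence of a Single Length Scale}
Suppose that the last statement of Theorem~\ref{thm3} fails. Restricting and normalizing the measures, and enlarging~$R$, we obtain a sequence with $\Sact(\rho_j)\to\frac18$ such that~$\rho_j$ is supported where $a_j/R\leq r\leq a_j$, with $a_j\leq1$. Then $a_j\to0$, for otherwise a subsequence would converge weakly to a measure with action~$\frac18$.

We need a planar estimate. Two discs with radii~$r$ and~$r'$, whose centers have distance $\xi\,(r+r')$, intersect in an area of at most
\beq \label{planar}
\frac\pi4\,(r+r')^2\,(1-\xi^2)_+^{3/2} .
\eeq
Indeed, for fixed~$\xi$ and $r+r'$ the area is largest if $r=r'$, by the argument in Step~1 of Appendix~\ref{appcaps}. For $\xi\leq1$ it is then $(r+r')^2\int_\xi^1\sqrt{1-t^2}\,dt$. The function $\frac\pi4(1-\xi^2)^{3/2}-\int_\xi^1\sqrt{1-t^2}\,dt$ vanishes at $\xi=0$ and $\xi=1$, and it first increases and then decreases. This proves~\eqref{planar}.

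Fix $\kappa\in(1,4)$. Define~$\psi_x^\kappa$ like~$\psi_x$, but with the radius~$\sqrt\kappa\,r$, and set $K(x,y)=\frac18\int\psi^\kappa_x\psi^\kappa_y$. As before, $\iint K\,d\rho_j\,d\rho_j\geq\frac18$. Let
\[ \xi=\frac\vartheta{r+r'}\qquad\text{and}\qquad\Xi=\frac{(r+r')^2}{8r^2r'^2} . \]
For large~$j$, the kernel~$K$ vanishes on the support if $\xi>3$. For $\xi\leq3$, the caps converge to Euclidean discs after rescaling by~$1/a_j$. So~\eqref{P} and~\eqref{planar} give, uniformly on the support,
\[ \L=\Xi\,\big((1-\xi^2)_++o(1)\big),\qquad K\leq\Xi\,\big(\kappa^{-1}(1-\xi^2/\kappa)_+^{3/2}+o(1)\big) . \]
With $t=(1-\xi^2)_+\in[0,1]$, convexity in~$t$ yields
\[ \kappa^{-1}(1-\xi^2/\kappa)_+^{3/2}\leq\kappa^{-5/2}(t+\kappa-1)^{3/2}\leq\frac t\kappa+(\kappa-1)^{3/2} . \]
Therefore,
\beq \label{Kest}
K\leq\frac\L\kappa+\big((\kappa-1)^{3/2}+o(1)\big)\,\Xi\,\chi_{\{\xi\leq3\}} .
\eeq
Partition~$S^2$ into cells of angular diameter at most~$a_j/R$, such that only~$c(R)$ cells lie within distance~$6a_j$ of any given cell. For two points over the same cell we have $\xi\leq\frac12$, and thus $\L\gtrsim a_j^{-2}$. Moreover, $\Xi\leq c(R)\,a_j^{-2}$. By the Schwarz inequality, the double integral of $\Xi\,\chi_{\{\xi\leq3\}}$ is therefore at most $c'(R)\,\Sact(\rho_j)$. Integrating~\eqref{Kest} and letting $j\to\infty$, we obtain
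\[ 1\leq\frac1\kappa+c'(R)\,(\kappa-1)^{3/2} . \]
This is false for~$\kappa$ close to one, and Theorem~\ref{thm3} is proved. \hfill$\Box$

\section{Physical Consequences and Outlook} \label{secoutlook}
Our results give a mixed answer to the question in the introduction. For $f=2n$, minimality forces part of the expected structure. By~\eqref{spread}, \eqref{Phij} and Lemma~\ref{lemmamoment}, for $n\geq2$ a typical point of a minimizer has norm of order~$C^{1/4}$, and its eigenvalues stay within a bounded distance of $\pm\|x\|$. For $n=2$, $f=4$, the limiting space-time has at least four dimensions.

For $n=2$ and six or more particles, however, four-dimensional configurations of bounded size miss the minimal action by a power of~$C$. In the competing configurations of Proposition~\ref{prpsets}, the Lagrangian vanishes between any subset of space-time and its complement. And for two particles the minimizers have no single microscopic length scale, which is at odds with the usual picture of a surface layer of fixed thickness. The conservation laws of~\cite{osi} are not affected, because they hold for critical points. But global minimality on a finite-dimensional Hilbert space does not explain why space-time is four-dimensional. We make no statement about local minimizers or about measures of infinite volume.

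Two problems remain. The first is to find the leading constant for $n=2$, $f=4$ and to decide whether the limit is a Dirac sphere. Already on the Dirac sphere this involves a sphere packing problem in~$\R^4$. The second is to find the decay rate for $f>2n$. Our bounds place~$\Sact_{\min}(C)$ between $C^{-(f-2)/4}$ and $C^{-(\beta-2)/4}$, up to constants, and these exponents agree only for $f=2n$.

\appendix
\section{The Intersection of Two Spherical Caps} \label{appcaps}
\begin{proof}[Proof of Lemma~\ref{lemmacaps}]
The caps have angular radii~$2a$ and~$2b$, where $\sin a=r/2$ and $\sin b=r'/2$. We may assume that $a\geq b$. We set
\begin{gather*}
\gamma=a+b\leq\frac\pi3,\qquad\eta=a-b<\frac\pi6,\qquad\delta=\frac\vartheta2,\\
V=\sin\frac\gamma2\leq\frac12,\qquad E=\sin^2\frac\eta2,\qquad v=\sin\frac\delta2,\qquad z=\sin\delta .
\end{gather*}
If $\delta\geq\gamma$, the intersection has area zero and there is nothing to prove. So let $\delta<\gamma$.

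{\em Step 1: For fixed~$\gamma$ and~$\delta$, the area is non-increasing in~$\eta$.} For $\eta\geq\delta$ the caps are nested, and this is clear. For $\eta<\delta$ the boundary circles cross. The derivative of the unnormalized area with respect to either radius is the length of the corresponding boundary arc of the intersection. Consider the triangle formed by the two centers and a crossing point, and let~$\phi$ and~$\phi'$ be its angles at the centers of the larger and the smaller cap. The arcs have lengths $2\phi\sin2a$ and $2\phi'\sin2b$. We have $\phi\leq\phi'$, and the law of sines gives $\sin\phi\,\sin2a=\sin\phi'\sin2b$. Since $\phi/\sin\phi$ is increasing on $(0,\pi)$, the arc of the larger circle is the shorter one. This proves the claim.

{\em Step 2: The area is at most $V(V-v)$.} By Step~1 we may take both radii equal to~$\gamma$. Let~$F(\delta)$ be the normalized area, so that $F(0)=V^2$ and $F(\gamma)=0$. The common chord has half-length~$\omega$ given by $\cos\omega=\cos\gamma/\cos\delta$, and $F'(\delta)=-\frac1\pi\sin\omega$. Thus
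\[ \frac{dF}{dv}=-\frac2\pi\,\frac{\sin\omega}{\cos(\delta/2)} . \]
Since $\omega\leq\pi/3$, we have
\[ \frac d{d\delta}\log\frac{\sin\omega}{\cos(\delta/2)}=-\cot^2\omega\,\tan\delta+\frac12\tan\frac\delta2\leq-\frac13\tan\delta+\frac14\tan\delta\leq0 . \]
So~$F$ is a convex function of $v\in[0,V]$, and it lies below the chord $V(V-v)$.

{\em Step 3: Comparison with~$P$.} Expanding~\eqref{P} gives
\beq \label{Pz}
P=(r+r')^2-4rr'z^2-4z^2(1-z^2) .
\eeq
Using $(r+r')^2=16V^2(1-E)$ and $rr'=4(V^2-E)$, this becomes
\[ \frac P{16}=V^2-V^2z^2-E\,(V^2-z^2)-\frac14\,z^2(1-z^2) . \]
Assume first that $\delta\geq\eta$ and $\delta>0$. Then $E\leq v^2$. Since $z^2=4v^2(1-v^2)$ and $1-z^2=(1-2v^2)^2$, we obtain $P/16-V(V-v)\geq v\,H(V)$ with
\[ H(V)=V-v(1-v^2)\big(4V^2+(1-2v^2)^2\big)-v\,(V^2-z^2)_+ . \]
For fixed~$v$, the function~$H$ is concave. It therefore suffices to show that it is positive at $V=v$ and at $V=\frac12$. First, $H(v)=v^3(1-2v^2)^2>0$. Next, with $t=2v\in(0,1]$,
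\[ 2H\big(\tfrac12\big)=1-q(t)-\frac t4\,(1-4t^2+t^4)_+,\qquad q(t)=2t-\frac32t^3+\frac12t^5-\frac1{16}t^7 . \]
The function~$q$ is concave on $[0,1]$, because $q''=-t\,(9-10t^2+\frac{21}8t^4)$. Since $q(\frac45)<0.983$ and $0<q'(\frac45)<0.03$, it is smaller than~$0.99$ on $[0,1]$ and increasing on $[0,\frac45]$. The last term in $2H(\frac12)$ vanishes for $t\geq\frac35$. For $t\leq\frac35$ it is at most $\frac t4(1-3t^2)_+\leq\frac1{18}$, while $q(t)\leq q(\frac35)<0.92$. Hence $H(\frac12)>0$, and the strict inequality follows from Step~2.

If $\delta<\eta$, the caps are nested, so the area is the same as for $\delta=\eta$. By~\eqref{Pz}, $P$ is decreasing in $\delta\in[0,\frac\pi6]$. The strict inequality thus follows from the case $\delta=\eta$. In the remaining case $\delta=\eta=0$ we have $x=y$, and both sides equal~$4r^2$.
\end{proof}

\end{document}
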